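\documentclass[11pt]{amsart}

\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\dv}{div}

\title[Monotonicity in the frequency]{A direct proof of the monotonicity in frequency of the periodic-parabolic principal eigenvalue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Liu, Lou, Peng and Zhou that the principal eigenvalue of a time-periodic parabolic operator is non-decreasing in the frequency, including their criterion for a strictly positive derivative. The equations at two frequencies are subtracted, and the result is integrated by parts once. No adjoint problem, auxiliary functional or variational formula is used. The monotonicity itself needs no differentiation with respect to the frequency.
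\end{abstract}

\maketitle

\section{Introduction}\label{S1}

Let $\Omega\subset\mathbb{R}^N$ be a smooth bounded domain with outer unit normal $\mathbf{n}$, and let $\mathcal{C}=\Omega\times(0,1)$. This note concerns the eigenvalue problem
\begin{equation}\label{P}
\begin{cases}
\tau\partial_t u-\dv[A(x,t)\nabla u]-\nabla m(x,t)\cdot\nabla u+V(x,t)u=\lambda u &\text{in }\Omega\times\mathbb{R},\\
bu+(1-b)[A\nabla u]\cdot\mathbf{n}=0 &\text{on }\partial\Omega\times\mathbb{R},\\
u(x,t+1)=u(x,t) &\text{in }\Omega\times\mathbb{R},
\end{cases}
\end{equation}
with frequency $\tau>0$ and a constant $b\in[0,1]$. Our hypotheses are those of \cite{LLPZ}. The coefficients $A,m\in C^{1+\sigma,1}(\overline{\mathcal{C}})$ and $V\in C^{\sigma,1}(\overline{\mathcal{C}})$, where $0<\sigma<1$, are $1$-periodic in $t$, and the matrix $A$ is symmetric and uniformly positive definite.

We write $\lambda(\tau)$ for the principal eigenvalue of \eqref{P} and $u_\tau$ for a positive eigenfunction. In population models, $-\lambda(\tau)$ is the growth rate at low density in an environment of period $1/\tau$, so its sign governs persistence. The time average of a periodic function $p$ will be written
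\[
\hat p(x)=\int_0^1p(x,t)\,\mathrm{d}t.
\]

When only $V$ depends on time, Hutson, Shen and Vickers \cite{HSV} bounded $\lambda(\tau)$ above by the principal eigenvalue of the averaged problem. Hutson, Mischaikow and Pol\'a\v{c}ik \cite{HMP} conjectured that $\lambda(\tau)$ is monotone in the absence of drift. Liu, Lou, Peng and Zhou settled the conjecture with the following theorem, which we prove anew.

\begin{theorem}[{\cite[Theorem 1.1]{LLPZ}}]\label{T1}
If $\nabla m=0$, then $\lambda$ is a non-decreasing function on $(0,\infty)$. When in addition $A=\hat A(x)$, there are two possibilities:
\begin{itemize}
\item[(i)] if $V=\hat V(x)+g(t)$ with $g$ $1$-periodic, then $\lambda$ is constant;
\item[(ii)] if $V$ is not of this form, then $\lambda'(\tau)>0$ for all $\tau>0$.
\end{itemize}
\end{theorem}

The same computation gives their companion result for a stationary gradient drift.

\begin{theorem}[{\cite[Theorem 1.2]{LLPZ}}]\label{T2}
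Let $A=DI_{N\times N}$ with a constant $D>0$, and let $\nabla m=\nabla\hat m(x)$. Then $\lambda$ is non-decreasing on $(0,\infty)$, and {\rm(i)} and {\rm(ii)} of Theorem~\ref{T1} hold.
\end{theorem}

The proof in \cite{LLPZ} has three steps. It introduces the adjoint eigenfunction $u_\tau^*$. It differentiates \eqref{P} in $\tau$ and tests with $u_\tau^*$, which gives $\lambda'(\tau)=\int_{\mathcal{C}}u_\tau^*\partial_tu_\tau$ after normalization. It then finds the sign of this integral by means of a functional due to Liu and Lou \cite{LL}. Mazari-Fouquer \cite[Theorem VII]{M} recast the functional argument as a consequence of the Donsker--Varadhan formula and extended it to reversible Hamiltonians. The shortest self-contained proof we know is that of S.~Liu \cite[Section 4]{L}, written for symmetric cooperative systems with Neumann conditions. It keeps the adjoint problem and the differentiation, and replaces the functional by a second test of the equation, with $u_\tau^*\log(u_\tau^*/u_\tau)$.

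We bypass all three steps by comparing the eigenfunctions at two frequencies $s<\tau$. Divide each equation by its eigenfunction and subtract. The potential cancels, and the time derivatives combine into $\partial_t\log(u_\tau^{\tau}/u_s^{s})$. This term integrates to zero over a period against any power of $u_\tau^{\tau}/u_s^{s}$. We take the power that is homogeneous of degree two in $(u_\tau,u_s)$, because the diffusion term then integrates to a square. For $\nabla m=0$ the outcome is
\begin{equation}\label{main}
\lambda(\tau)-\lambda(s)=\frac{\tau+s}{\tau-s}\;
\frac{\displaystyle\int_{\mathcal{C}}\rho\,\nabla\log\frac{u_\tau}{u_s}\cdot A\nabla\log\frac{u_\tau}{u_s}}{\displaystyle\int_{\mathcal{C}}\rho},
\qquad
\rho=\left(\frac{u_\tau^{\tau}}{u_s^{s}}\right)^{\frac{2}{\tau-s}},
\end{equation}
and the monotonicity is evident. Differentiability in $\tau$ is needed only for (ii), which is a statement about the derivative.

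Testing with a power of a quotient of positive solutions is a familiar device from Picone identities \cite{AH} and relative entropy methods \cite{MMP}. A weighted Dirichlet integral of a logarithmic quotient, namely of $\log(u_\tau^*/u_\tau)$, already appears in \cite{LL,LLPZ}. Our contribution is the two-frequency weight $\rho$ and the resulting identity, which we have not seen elsewhere.

Sect.~\ref{S2} contains the proofs of Theorems~\ref{T1} and~\ref{T2}. The counterexamples for general $m$ and the limits of $\lambda(\tau)$ as $\tau\to0$ and $\tau\to\infty$ are separate results of \cite{LLPZ}, and we do not revisit them.

\section{Monotonicity of $\lambda(\tau)$}\label{S2}

Let $X$ be the space of functions in $C^{2+\sigma,1+\sigma/2}(\overline\Omega\times\mathbb{R})$ that satisfy the boundary and periodicity conditions in \eqref{P}. It does not depend on $\tau$. We use three standard facts about principal eigenfunctions.

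\begin{itemize}
\item[(F1)] The number $\lambda(\tau)$ is the only eigenvalue of \eqref{P} with an eigenfunction $u_\tau\in X$ that is positive in $\Omega\times\mathbb{R}$, and it is algebraically simple. On $\partial\Omega\times\mathbb{R}$ we have $u_\tau>0$ if $b<1$, and $\nabla u_\tau\cdot\mathbf{n}<0$ if $b=1$.
\item[(F2)] For $w\in X$, the quotient $w/u_\tau$ and its spatial gradient extend continuously to $\overline{\mathcal{C}}$.
\item[(F3)] With the normalization $\int_{\mathcal{C}}u_\tau=1$, the map $\tau\mapsto(\lambda(\tau),u_\tau)\in\mathbb{R}\times X$ is $C^1$.
\end{itemize}

Fact (F1) comes from the Krein--Rutman theorem, Schauder theory and the Hopf lemma; see \cite[Sections 13 and 14]{Hess}. Fact (F2) is clear for $b<1$. For $b=1$, flatten the boundary to $\{y_N=0\}$, write $w=y_N\int_0^1(\partial_Nw)(y',\theta y_N,t)\,\mathrm{d}\theta$ and likewise for $u_\tau$, and cancel $y_N$. The remaining factors are $C^1$ in $y$, and the denominator does not vanish, by (F1). Fact (F3) is the implicit function theorem at a simple eigenvalue \cite[Lemma 1.3]{CR}, since the operator in \eqref{P} is affine in $\tau$ on the fixed space $X$. The branch so obtained is the principal one, because the positivity properties in (F1) are open in $X$. We use (F3) only for assertion (ii).

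\subsection{The case $\nabla m=0$}\label{S2.1}
Fix $s,\tau>0$ and write $u=u_\tau$, $v=u_s$. For $s\neq\tau$, form the difference quotients
\[
\mu=\frac{\lambda(\tau)-\lambda(s)}{\tau-s},\qquad
\phi=\frac{\log u-\log v}{\tau-s}.
\]
For $s=\tau$, a case needed only for (ii), use their limits $\mu=\lambda'(\tau)$ and $\phi=(\partial_\tau u_\tau)/u_\tau$. In both cases set
\[
\rho=uv\,e^{(\tau+s)\phi}.
\]
For $s\ne\tau$ this is the weight in \eqref{main}. By (F2), applied to $u/v$ and $v/u$ or to $(\partial_\tau u_\tau)/u_\tau$, both $\phi$ and $\nabla\phi$ are continuous on $\overline{\mathcal{C}}$.

\begin{lemma}\label{L1}
For all $s,\tau>0$,
\begin{equation}\label{key}
\mu\int_{\mathcal{C}}\rho=(\tau+s)\int_{\mathcal{C}}\rho\,\nabla\phi\cdot A\nabla\phi .
\end{equation}
\end{lemma}

\begin{proof}
First let $s\neq\tau$. Divide the equations for $u$ and $v$ by $u$ and $v$ respectively, and subtract. Since $A$ is symmetric,
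\[
\partial_t(\tau\log u-s\log v)-\frac{\dv[A(v\nabla u-u\nabla v)]}{uv}=\lambda(\tau)-\lambda(s).
\]
Here $\tau\log u-s\log v=\frac{\tau-s}{2}\log\rho$ and $v\nabla u-u\nabla v=(\tau-s)uv\nabla\phi$. Dividing by $\tau-s$ gives
\begin{equation}\label{local}
\frac{\partial_t\rho}{2\rho}-\frac{\dv F}{uv}=\mu\quad\text{in }\Omega\times\mathbb{R},
\qquad\text{where } F=uvA\nabla\phi .
\end{equation}
By (F3) we may let $s\to\tau$ at each point, so \eqref{local} also holds for $s=\tau$.

We have $F=A(u\nabla w-w\nabla u)$, where $w\in X$ is $(u-v)/(\tau-s)$, or $\partial_\tau u_\tau$ if $s=\tau$. Thus $F$ is $C^1$ in $x$ up to the boundary, and $F\cdot\mathbf{n}=0$ there, because $u$ and $w$ satisfy the same boundary condition.

Multiply \eqref{local} by $\rho$ and integrate over $\mathcal{C}$. The first term drops out by periodicity, and one integration by parts yields
\[
\mu\int_{\mathcal{C}}\rho
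=-\int_{\mathcal{C}}e^{(\tau+s)\phi}\dv F
=(\tau+s)\int_{\mathcal{C}}e^{(\tau+s)\phi}\,\nabla\phi\cdot F .
\]
This is \eqref{key}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T1}]
For $s<\tau$, identity \eqref{key} gives $\mu\geq0$, that is, $\lambda(s)\leq\lambda(\tau)$. From now on let $A=\hat A(x)$.

(i) Averaging $V=\hat V+g$ in time shows that $\int_0^1g=0$. Let $\lambda_0$ and $z(x)>0$ be the principal eigenvalue and eigenfunction of the elliptic operator $-\dv[\hat A\nabla\,\cdot\,]+\hat V$ with the given boundary condition. Then
\[
z(x)\exp\Big(-\frac1\tau\int_0^tg\Big)
\]
is a positive solution of \eqref{P} with $\lambda=\lambda_0$. By (F1), $\lambda(\tau)=\lambda_0$ for every $\tau$.

(ii) We already know that $\lambda'\geq0$. Suppose that $\lambda'(\tau)=0$ for some $\tau$, and take $s=\tau$, so that $\mu=0$ and $\rho=u^2e^{2\tau\phi}$. By \eqref{key}, $\nabla\phi=0$, and so $\phi=\phi(t)$ because $\Omega$ is connected. Then $F=0$, and \eqref{local} gives $\partial_t\rho=0$. Hence $u=z(x)e^{-\tau\phi(t)}$ with $z=\sqrt\rho$, and \eqref{P} reads
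\[
V(x,t)=\Big(\lambda(\tau)+\frac{\dv[\hat A\nabla z]}{z}\Big)+\tau^2\phi'(t).
\]
The term in parentheses depends only on $x$, while $\phi'$ is periodic with mean zero. Therefore $V=\hat V(x)+g(t)$ with $g=\tau^2\phi'$, which is excluded in (ii).
\end{proof}

\subsection{The case $A=DI_{N\times N}$ and $\nabla m=\nabla\hat m(x)$}
The drift only changes the measure of integration.

\begin{proof}[\bf Proof of Theorem \ref{T2}]
Put $\omega(x)=e^{\hat m(x)/D}$. The equation in \eqref{P} becomes
\[
\tau\partial_tu-\omega^{-1}\dv[\omega D\nabla u]+Vu=\lambda u .
\]
Define $\mu$, $\phi$, $\rho$ and $F$ as in Subsection~\ref{S2.1}. The same subtraction gives \eqref{local} with $\omega^{-1}\dv(\omega F)$ in place of $\dv F$. Multiply by $\omega\rho$ and integrate. Since $\omega$ is independent of $t$ and $F\cdot\mathbf{n}=0$, we obtain
\[
\mu\int_{\mathcal{C}}\omega\rho=(\tau+s)D\int_{\mathcal{C}}\omega\rho\,|\nabla\phi|^2 .
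\]
Hence $\lambda$ is non-decreasing. The proofs of (i) and (ii) above apply word for word, with the time-independent operator $\omega^{-1}\dv[\omega D\nabla\,\cdot\,]$ in place of $\dv[\hat A\nabla\,\cdot\,]$.
\end{proof}

\end{document}
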